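\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Fields of dimension one]{Fields of dimension one algebraic over a global field can violate the $C_1$ condition in every degree $d\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Field of dimension $\le 1$, field of type $C_1$, anisotropic form, Henselian valuation. 2020 MSC: 11E76, 11R34, 12J10, 11D88}

\begin{abstract}
Let $K$ be a global field. We construct a separable algebraic extension $E/K$ of dimension $\le 1$ such that, over every finite extension of $E$ and for every $d\ge 4$, some form of degree $d$ in at least $\max\{3d/2,\,d(d-4)/2\}$ variables has no nontrivial zero. For algebraic extensions of a local field that have dimension $\le 1$, we prove that the $C_1$ condition can fail in degree $d$ if and only if $d\ge 4$, and that a single field can carry anisotropic forms in $cd^2$ variables for all large $d$. In positive characteristic, the order of magnitude $d^2$ is the best possible.
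\end{abstract}

\maketitle

\section{\bf Introduction}

Following Serre (\cite{Se}, Ch.~II, 3.1), one writes $\dim(F)\le 1$ when every finite separable extension of the field $F$ has trivial Brauer group. A form over $F$ is anisotropic if it has no nontrivial zero over $F$. Let $u_d(F)$ be the supremum of the numbers of variables of anisotropic $F$-forms of degree $d$. For a real number $r$, the field $F$ has type $C_r$ if $u_d(F)\le d^r$ for all $d$. Type $C_1$ implies dimension $\le 1$. Ax \cite{Ax1,Ax2} disproved the converse in characteristic zero, and Colliot-Th\'el\`ene and Madore \cite{CTM} showed that it fails already for cubic forms. Their fields are transcendental over $\mathbb Q$.

Serre asked what happens for algebraic extensions of $\mathbb Q$ (\cite{Se}, Ch.~II, 3.3). Chipchakov \cite{Ch1} answered the question by constructing Henselian fields of dimension $\le 1$, algebraic over a given global or local field, no finite extension of which has type $C_1$. The forms in his main theorem have prime degrees $p_n$, taken from a sparse recursively defined sequence, and $p_nk_n$ variables, where $2\le k_n\le (p_n-1)/2$. His Corollary~4.3 deals with any degree $d=k_1+k_2$, where $2\le k_1<k_2$ are coprime, and gives $k_1d$ variables over a field adapted to $d$. This covers $d=5$ and $d\ge 7$, one degree at a time. In the opposite direction, the maximal unramified extension of a local field has type $C_1$ (Lang \cite{La}), and so do its maximal totally ramified extensions (Kartas \cite{Ka}).

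This paper studies in which degrees, and by how much, the $C_1$ condition can fail. We obtain one field over which it fails in all degrees $d\ge 4$ at once, with about $d^2/2$ variables. Over local fields, we show that the range $d\ge 4$ cannot be enlarged. We do not decide whether a counterexample can be a Galois extension of a global or local field (\cite{Ch2}, Question~1); Corollary~\ref{galois} gives a partial answer.

\section{\bf Statements of the main results}

For $d\ge 4$, put
$$
\nu(d)=\begin{cases}
d(d-1)/2, & d \text{ odd, or } d=4,\\
9, & d=6,\\
d(d-2)/2, & d\equiv 0 \pmod 4,\ d\ge 8,\\
d(d-4)/2, & d\equiv 2 \pmod 4,\ d\ge 10.
\end{cases}
$$
In all cases, $\nu(d)\ge\max\{3d/2,\,d(d-4)/2\}$.

\begin{theo}\label{global}
Every global field $K$ has a separable algebraic extension $E$ with $\dim(E)\le 1$, such that $u_d(E')\ge\nu(d)$ for every $d\ge 4$ and every finite extension $E'/E$.
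\end{theo}

The local results use two sets of primes introduced in \cite{Ch1}. Recall that a field is quasifinite if it is perfect and has absolute Galois group $\widehat{\mathbb Z}$. Call a valued field $(F,v)$ \emph{admissible} if its value group $v(F)$ is a nonzero subgroup of $\mathbb Q$ and its residue field $\widehat F$ is algebraic over a quasifinite field. With $\mathbb P$ the set of primes, put
\begin{align*}
S(F)&=\{q\in\mathbb P:\ \widehat F \text{ has an extension of degree } q\},\\
\Sigma(F)&=\{\ell\in\mathbb P:\ v(F)\ne \ell v(F)\}.
\end{align*}
For $T\subseteq\mathbb P$, a \emph{$T$-number} is a positive integer whose prime divisors all lie in $T$. We abbreviate ``Henselian discrete valued'' to HDV.

\begin{theo}\label{local}
Let $(K,v)$ be an {\rm HDV}-field with $\widehat K$ quasifinite.

{\rm (a)} For each $d\ge 4$, there is a separable algebraic extension $E_d/K$ with $\dim(E_d)\le 1$, such that $u_d(E')\ge\nu(d)$ for every finite extension $E'/E_d$.

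{\rm (b)} There is a separable algebraic extension $E/K$ with $\dim(E)\le 1$ which has, for every sufficiently large $d$, a form of degree $d$ in more than $10^{-5}d^2$ variables that is anisotropic over all extensions of $E$ of degree $\le d/405$.

{\rm (c)} Let $E/K$ be any algebraic extension with $\Sigma(E)\neq\emptyset$ and $|S(E)|\ge 2$. Then there is $c>0$ such that $u_d(E')\ge cd^2/\log d$ for all $\Sigma(E)$-numbers $d\ge 2$ and all finite extensions $E'/E$. In particular, $E'$ does not have type $C_r$ for any $r<2$.
\end{theo}

For $d\ne 4,6$, part (a) is essentially contained in \cite{Ch1}, Corollary~4.3. Taking for $K$ the Henselization of $\mathbb Q$ at a prime $p$, one gets versions of Theorem~\ref{local} for Henselian algebraic extensions of $\mathbb Q$ of residual characteristic $p$. The third theorem supplies upper bounds.

\begin{theo}\label{upper}
Let $K$ be a local field of residual characteristic $p$, and $E/K$ an algebraic extension with $\dim(E)\le 1$.

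{\rm (a)} If $d\le 3$, then $u_d(E)\le d$.

{\rm (b)} If $d\in\{5,7\}$ and $d\notin S(E)$, then $u_d(E)\le\nu(d)$.

{\rm (c)} Suppose that $S(E)\subseteq\{q\}$ for a prime $q$, and that $q\ne p$ or $\chr(K)=p$. Then $u_d(E)\le d$ for every $d$ not divisible by $q$.
\end{theo}

Thus, over a local field, the degrees in which dimension $\le 1$ does not imply the $C_1$ condition are exactly the degrees $d\ge 4$. The fields $E_5$ and $E_7$ constructed below then satisfy $u_5(E_5)=10$ and $u_7(E_7)=21$. Algebraic extensions of a global or local field of positive characteristic have type $C_2$ \cite{La}. For these fields, the exponent $2$ is therefore optimal, and $\nu(d)$ is within a factor $2+o(1)$ of the best possible bound. Two natural refinements are not settled here.

\begin{prob}
In the setting of Theorem~\ref{upper}, decide whether $u_d(E)\le d(d-1)/2$ for all $d\ge 3$, and whether $E$ has type $C_1$ as soon as $\Sigma(E)=\emptyset$ or $|S(E)|\le 1$.
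\end{prob}

Throughout, local fields are nonarchimedean with finite residue field. We write $O_F$ for the valuation ring of $(F,v)$, and a bar denotes reduction. For $x\in F^n$, $v(x)$ is the least value of a coordinate of $x$, and $x$ is primitive if $v(x)=0$. When several valuations are present, we write $S(F,v)$ and $\Sigma(F,v)$.

Section~3 collects preliminaries and constructs the fields. Section~4 constructs the forms and proves Theorems~\ref{global} and~\ref{local}. Theorem~\ref{upper} and its consequences are proved in Section~5.

\section{\bf Preliminaries and fields of dimension $\le 1$ with prescribed sets $S$ and $\Sigma$}

An admissible field $(F,v)$ has the following properties.

\medskip\noindent
(3.1) (a) $\widehat F$ is perfect, and it has an extension of degree $m$ if and only if $m$ is an $S(F)$-number.

(b) If $d$ is a $\Sigma(F)$-number, there is $\pi\in F^*$ with $v(\pi)>0$ and $v(\pi)\notin \ell v(F)$ for all primes $\ell\mid d$. For such $\pi$ and any $m\mid d$, the values $jv(\pi)$, $0\le j<m$, are pairwise incongruent modulo $mv(F)$.

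(c) A finite extension $F'/F$, with any prolongation of $v$, is admissible, and $S(F')=S(F)$, $\Sigma(F')=\Sigma(F)$.

\medskip\noindent
Indeed, the absolute Galois group of $\widehat F$ is a closed subgroup of $\widehat{\mathbb Z}$. Hence it is isomorphic to $\prod_{q\in S(F)}\mathbb Z_q$, as are its open subgroups. For (b), choose $\gamma_\ell\in v(F)\setminus\ell v(F)$ for each $\ell\mid d$, and let $v(\pi)$ be the positive generator of a nonzero cyclic subgroup of $v(F)$ containing them. Finally, if $v(F)$ has index $e$ in $v(F')$, then $v(F)=ev(F')\cong v(F')$.

\begin{lemm}[\cite{Ch1}, Lemma~3.5 and the paragraph after its proof]\label{criterion}
Let $(K,v)$ be an {\rm HDV}-field with $\widehat K$ quasifinite. An algebraic extension $E/K$ has dimension $\le 1$ if and only if $S(E)\cap\Sigma(E)=\emptyset$.
\end{lemm}

Part (a) of the next lemma is a separable variant of \cite{Ch1}, Lemma~4.1.

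\begin{lemm}\label{fields}
{\rm (a)} Let $(K,v)$ be an {\rm HDV}-field with $\widehat K$ quasifinite, and let $\Sigma\subseteq\mathbb P$. There is a separable algebraic extension $E/K$ with $\Sigma(E)=\Sigma$, $S(E)=\mathbb P\setminus\Sigma$ and $\dim(E)\le 1$.

{\rm (b)} Let $v_1,v_2,\dots$ be all the nonarchimedean places of a global field $K$, and let $\Sigma_1,\Sigma_2,\dots$ be subsets of $\mathbb P$. There is a separable algebraic extension $E/K$ with $\dim(E)\le 1$, such that $\Sigma(E,w)=\Sigma_j$ and $S(E,w)=\mathbb P\setminus\Sigma_j$ for every $j$ and every prolongation $w$ of $v_j$.
\end{lemm}

\begin{proof}
Let $L$ be an HDV-field with quasifinite residue field and uniformizer $\pi$. Write $n=me$, where $m$ is the largest $\Sigma$-number dividing $n$. Say that an extension of $L$ has type $(n,\Sigma)$ if it is separable of degree $n$, with residue degree $m$ and ramification index $e$. Such extensions exist: take the unramified extension of degree $m$ and, if $e>1$, adjoin a root of the separable Eisenstein polynomial $X^e+\pi X+\pi$.

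(a) Put $L_1=K$, let $L_{i+1}/L_i$ have type $((i+1)!,\Sigma)$, and set $E=\bigcup L_i$. The degree of $\widehat E/\widehat K$ is $\prod_{\ell\in\Sigma}\ell^\infty$, and $v(E)$ is obtained from $v(K)$ by inverting the primes outside $\Sigma$. This gives $S(E)$ and $\Sigma(E)$, and Lemma~\ref{criterion} gives the dimension.

(b) Put $L_1=K$. Given $L_i$, we choose a separable extension $L_{i+1}$ of degree $(i+1)!$, without real places, with the following property: for $j\le i$, every place of $L_i$ above $v_j$ has a unique prolongation, and the extension of completions has type $((i+1)!,\Sigma_j)$. Only finitely many places are involved, so this is possible by weak approximation and Krasner's lemma. Namely, one adjoins a root of a monic polynomial which is close to a defining polynomial of the prescribed extension at each of these places, and close to $X^{(i+1)!}+1$ at each real place. Let $E=\bigcup L_i$. The computation in (a), started at $L_j$, yields $S(E,w)$ and $\Sigma(E,w)$.

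Let $E'/E$ be finite and separable. An element of $\Br(E')$ comes from some $\alpha\in\Br(M)$, where $M\subset E'$ is finite over $K$. Let $n$ be the order of $\alpha$. For $i>j$, the local degrees of $ML_i/K$ above $v_j$ are divisible by $i!$. Hence, for large $i$, $n$ divides the local degrees of $ML_i/M$ above each of the finitely many nonarchimedean places where $\alpha$ has a nonzero invariant. As $ML_i$ has no real place, it splits $\alpha$, by the Albert--Brauer--Hasse--Noether theorem. Thus $\Br(E')=\{0\}$.
\end{proof}

We shall also need three classical results.

\medskip\noindent
(3.2) (a) (Haselgrove \cite{Ha}.) For each $\varepsilon>0$, every sufficiently large odd integer $N$ is a sum of three primes lying between $(1-\varepsilon)N/3$ and $(1+\varepsilon)N/3$.

(b) (See \cite{Pf}, Ch.~4.) Let $q$ be a prime and $k$ a field whose finite extensions all have $q$-power degree. Then any $R$ forms over $k$ of degrees prime to $q$, in more than $R$ variables, have a nontrivial common zero over $k$.

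(c) (Greenberg \cite{Gr}, Theorem~1.) Let $(M,v)$ be an HDV-field whose completion is separable over $M$. If $f$ is an anisotropic $M$-form, then $v(f(x))$ is bounded above on primitive vectors.

\medskip\noindent
The separability assumption in (c) holds for HDV-fields $M$ that are separable algebraic over a global or local field. In characteristic $p$, the field $M^{1/p}$ is then generated over $M$ by the $p$-th root of a uniformizer, which does not lie in the completion.

\section{\bf Proofs of Theorems \ref{global} and \ref{local}}

In the first three statements, $(F,v)$ is an admissible field, not necessarily Henselian. We start with the construction of Ax \cite{Ax1,Ax2} that is used in \cite{Ch1}.

\begin{lemm}\label{ax}
Let $d$ be a $\Sigma(F)$-number and $r\in\mathbb N$. Suppose that $d=m_1+\dots+m_t$, where the $m_i$ are $S(F)$-numbers $\ge r$. Then there is an anisotropic $F$-form $f$ of degree $d$ in $dr$ variables. If $d$ and all $m_i$ are primes, $f$ remains anisotropic over every extension of $F$ of degree $<r$.
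\end{lemm}

\begin{proof}
Take extensions $k_i/\widehat F$ of degrees $m_i$, and elements $\omega_{i1},\dots,\omega_{ir}\in k_i$ linearly independent over $\widehat F$. The form
$$\bar g=\prod_{i=1}^t N_{k_i/\widehat F}(\omega_{i1}X_1+\dots+\omega_{ir}X_r)$$
has degree $d$ and is anisotropic. Lift it to a form $g$ over $O_F$; then $v(g(x))=dv(x)$ for $x\in F^r$. With $\pi$ as in (3.1)(b), put
$$f(x_0,\dots,x_{d-1})=\sum_{j=0}^{d-1}\pi^jg(x_j),\qquad x_j\in F^r.$$
The summands with $x_j\neq 0$ have distinct finite values, so $f$ is anisotropic.

Suppose that $d$ and the $m_i$ are primes and $[F':F]<r$. Prolong $v$ to $F'$. The residue degree and the ramification index are less than $r$, hence prime to $d$ and to the $m_i$. So each $k_i\otimes_{\widehat F}\widehat{F'}$ is a field and $v(\pi)\notin dv(F')$, and the same argument applies over $F'$.
\end{proof}

When $S(F)\cap\Sigma(F)=\emptyset$, Lemma~\ref{ax} gives at most $d$ variables for $d=4$ and $d=6$. These degrees need a different construction. It uses two plane curves that meet only in closed points of odd degrees $>1$. A conic and a quartic of this kind occur in known examples of del Pezzo surfaces of degree $2$ with index $1$ and no rational point (see \cite{KM} and \cite{CT}).

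\begin{lemm}\label{square}
Let $m\in\{2,3\}$, and let $2m$ be a $\Sigma(F)$-number. Suppose that $3,5\in S(F)$ if $m=2$, and that $7,11\in S(F)$ if $m=3$. Then $u_{2m}(F)\ge 3m$.
\end{lemm}

\begin{proof}
Let $\varphi\in\widehat F[T]$ be a product of two monic irreducible polynomials, of degrees $3$ and $5$ if $m=2$, and of degrees $7$ and $11$ if $m=3$. Then $\varphi$ has degree $2m^2$ and no root in $\widehat F$. For $m=3$, one of the factors has degree not divisible by $\chr(\widehat F)$. Translating the variable in that factor, we arrange that the coefficient of $T^{17}$ in $\varphi$ is zero.

Every exponent occurring in $\varphi$ can now be written as $i+mj$ with $0\le i<m$, $j\ge 0$ and $i+j\le 2m$. Replacing $T^{i+mj}$ by $X^iY^jZ^{2m-i-j}$, we get a ternary form $\bar g$ of degree $2m$ with
$$\bar g(T,T^m,1)=\varphi(T),\qquad \bar g(0,1,0)=1.$$
The projective zeros of $\bar h=YZ^{m-1}-X^m$ over $\widehat F$ are $(0:1:0)$ and the points $(t:t^m:1)$. Hence $\bar g$ and $\bar h$ have no nontrivial common zero over $\widehat F$.

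Lift $\bar g,\bar h$ to forms $g,h$ over $O_F$. Take $\pi$ as in (3.1)(b) for $d=2m$, put $\gamma=v(\pi)$, and define
$$f=H^2+\pi G,\qquad H=\sum_{j=0}^{m-1}\pi^jh(x_j),\qquad G=\sum_{j=0}^{m-1}\pi^{2j}g(x_j),$$
where $x_j\in F^3$. This is a form of degree $2m$ in $3m$ variables.

Suppose that not all $x_j$ vanish. For $x_j\neq 0$, put $\mu_j=mv(x_j)+j\gamma$. Then
\begin{equation}\tag{4.1}
v(\pi^jh(x_j))\ge\mu_j,\qquad v(\pi^{2j}g(x_j))\ge 2\mu_j,
\end{equation}
and at least one of the two is an equality, by the choice of $\bar g$ and $\bar h$. The $\mu_j$ are distinct, so their minimum $\mu$ is attained at a single index. If the first inequality in (4.1) is an equality at this index, then $v(H^2)=2\mu<v(\pi G)$. Otherwise $v(\pi G)=2\mu+\gamma$, which is not in $2v(F)$ and so differs from $v(H^2)$. In both cases, $v(f)\le 2\mu+\gamma$. Thus $f$ is anisotropic.
\end{proof}

\begin{prop}\label{degree}
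Let $d\ge 4$. If $\Sigma(F)$ is the set of prime divisors of $d$ and $S(F)=\mathbb P\setminus\Sigma(F)$, then $u_d(F)\ge\nu(d)$.
\end{prop}

\begin{proof}
For $d=4,6$, apply Lemma~\ref{square}. In the other cases, $r=\nu(d)/d$ is an integer prime to $d$, and $r<d-r$. Both $r$ and $d-r$ are then $S(F)$-numbers, and Lemma~\ref{ax} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Apply Lemma~\ref{fields}(b), with $\Sigma_j$ the set of prime divisors of $j+3$. Let $E'/E$ be finite and $d\ge 4$. By (3.1)(c), the field $E'$ with any prolongation of $v_{d-3}$ satisfies the hypotheses of Proposition~\ref{degree}.
\end{proof}

For Theorem~\ref{local}(c), we need to write integers as sums of large numbers built from only two primes.

\begin{lemm}\label{digits}
Let $a,b$ be distinct primes, $r\ge 2$ an integer, and $t=\lceil\log_a r\rceil$. Every integer $d\ge abtr$ is a sum of $\{a,b\}$-numbers $\ge r$.
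\end{lemm}

\begin{proof}
For $0\le i<t$, we have $a^i<r$, so there is a number $m_i=a^ib^{j_i}$ with $r\le m_i<br$. The exact power of $a$ dividing $m_i$ is $a^i$. Hence we can choose $c_0,\dots,c_{t-1}\in\{0,\dots,a-1\}$ successively so that $\sum c_im_i\equiv d\pmod{a^t}$. This sum is less than $abtr\le d$. The remainder is thus a positive multiple of $a^t$, and $a^t\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
(a) Let $E_d$ be given by Lemma~\ref{fields}(a), with $\Sigma$ the set of prime divisors of $d$. Then use (3.1)(c) and Proposition~\ref{degree}.

(b) Apply Lemma~\ref{fields}(a) to
$$\Sigma=\mathbb P\cap\bigcup_{j\ge 0}\,[9^j,\,3\cdot 9^j).$$
Let $d$ be large, and let $B$ be the power of $9$ with $15B\le d<135B$. The primes in $(B,3B)$ belong to $\Sigma(E)$, and those in $(B/3,B)$ belong to $S(E)$.

Put $y=d/(3B)\ge 5$. The interval $[y/2.8,\,y/1.2]$ has length $10y/21>2$, so it contains an integer $t\equiv d\pmod 2$. We have $1.2B\le d/(3t)\le 2.8B$. Write $d$ as a sum of $t$ odd integers, each within $2$ of $d/t$, and apply (3.2)(a) to each of them. For large $d$, this gives
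$$d=\ell_1+\dots+\ell_{3t},\qquad \ell_i\in\mathbb P\cap(1.1B,\,2.9B).$$
By (3.2)(a) again, each $\ell_i$ is a sum of three primes in $(B/3,B)$.

Lemma~\ref{ax}, with $r=B/3$, provides a form of degree $\ell_i$ in $\ell_iB/3$ variables that is anisotropic over all extensions of $E$ of degree $<B/3$. Set all but the first $B^2/3$ variables equal to zero, and multiply the resulting $3t$ forms, regarded as forms in the same variables. The product has degree $d$ and is anisotropic over the same extensions. It remains to note that $B/3>d/405$ and $B^2/3>10^{-5}d^2$.

(c) Fix distinct $a,b\in S(E)$. For a large $\Sigma(E)$-number $d$, put $r=\lfloor d/(ab\lceil\log_a d\rceil)\rfloor$. Lemmas~\ref{digits} and~\ref{ax}, together with (3.1)(c), give $u_d(E')\ge dr$. The finitely many remaining degrees are covered by decreasing $c$. Since $\Sigma(E)\ne\emptyset$, there are arbitrarily large $\Sigma(E)$-numbers, and the last assertion follows.
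\end{proof}

\begin{rema}\label{smooth}
The forms of Lemmas~\ref{ax} and~\ref{square} satisfy $v(f(x))\le dv(x)+C$ for all $x\ne 0$, with a constant $C$. This inequality survives setting some variables equal to zero, and changing the coefficients by elements of value $>C$. Such perturbations are Zariski dense in the space of forms. Hence Theorems~\ref{global} and~\ref{local}(a) give \emph{nonsingular} anisotropic forms of degree $d$ in $n$ variables, whenever $d<n\le\nu(d)$.
\end{rema}

\begin{rema}
Here is an explicit quartic. Let $E$ be obtained from the unramified $\mathbb Z_2$-extension of $\mathbb Q_2$ by adjoining a compatible system of $n$-th roots of $2$, for all odd $n$. Then $\Sigma(E)=\{2\}$ and $S(E)=\mathbb P\setminus\{2\}$, so $\dim(E)\le 1$. In Lemma~\ref{square}, take $\varphi=(T^3+T+1)(T^5+T^2+1)$, so that
$$h=YZ-X^2,\qquad g=Y^4+Y^3Z+YZ^3+XZ^3+Z^4.$$
The form $(h(x)+2h(y))^2+2g(x)+8g(y)$ in six variables is anisotropic over $E$.
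\end{rema}

\section{\bf Proof of Theorem \ref{upper}}

Suppose that $f$ is an anisotropic $E$-form of degree $d$ in $n$ variables. Its coefficients lie in a finite extension $L$ of $K$ in $E$. Normalize $v$ so that $v(L)=\mathbb Z$, let $\pi$ be a uniformizer of $L$, and put $k=\widehat L$. Since $E$ is Henselian, the reduction of an anisotropic form over $O_E$ has no nontrivial nonsingular zero over $\widehat E$. Note also that if $d$ is a prime outside $S(E)$, then $\widehat E$ is infinite and contains the extension of $k$ of degree $d$.

\begin{proof}[Proof of {\rm (a)}]
We may assume that $d\in\{2,3\}$ and, arguing by contradiction, that $n=d+1$. Following Springer \cite{Sp}, put $w(x)=v(f(x))/d$ for $x\in L^n$. If $x,y$ are linearly independent, then $f(x+Ty)=\sum a_iT^i$ has degree $d$ and no root in $L$. It is therefore irreducible, its Newton polygon is a segment, and
\begin{equation}\tag{5.1}
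v(a_i)\ge (d-i)w(x)+iw(y).
\end{equation}
Taking $T=1$ gives $w(x+y)\ge\min\{w(x),w(y)\}$. Thus $w$ is an ultrametric norm, written additively. By \cite{We}, Ch.~II, \S1, there is a basis $e_1,\dots,e_n$ of $L^n$ with
$$w\Bigl(\sum x_ie_i\Bigr)=\min_i\{v(x_i)+w(e_i)\}.$$
Two of the $w(e_i)\in\frac1d\mathbb Z$ are congruent modulo $\mathbb Z$. After rescaling $f$ and the $e_i$, and renumbering, we have $w(e_1)=w(e_2)=0$ and $0\le w(e_i)<1$ for all $i$.

Suppose that all $w(e_i)$ are zero. Then $f$ has integral coefficients in this basis. This follows from (5.1) for monomials involving at most two variables, and then by evaluation at $e_i+e_j+e_s$ for the others. Moreover, $f$ takes unit values at primitive vectors, so $\bar f$ is anisotropic over $k$. This contradicts Chevalley's theorem. Hence we may assume that $w(e_3)=j/d$ with $0<j<d$. Write
$$f(Xe_1+Ye_2+Te_3)=\sum_{i=0}^d g_i(X,Y)T^i.$$
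The form $g_0$ is integral and $\bar g_0$ is anisotropic over $k$. So $\bar g_0$ splits into distinct linear factors over the extension of $k$ of degree $d$. If $d\notin S(E)$, it has a nonsingular zero over $\widehat E$, which is impossible. Thus $d\in S(E)$, and Lemma~\ref{criterion} gives $\lambda\in E$ with $v(\lambda)=-j/d$.

Let $0<i<d$. By (5.1), $v(g_i(z))\ge ij/d$ for $z=(1,0),(0,1),(1,1)$. As $\deg g_i\le 2$, the coefficients of $g_i$ obey the same bound, and they do so strictly because $ij/d\notin\mathbb Z$. Therefore $f(Xe_1+Ye_2+T\lambda e_3)$ is integral, and its reduction is
$$\bar g_0(X,Y)+cT^d,\qquad c\in\widehat E^{\,*}.$$
If $p\ne d$, this defines a smooth conic or plane cubic over the finite field $k(c)$, and such a curve has a rational point. If $p=d$, then $\bar g_0$ is not a $p$-th power, so one of its partial derivatives is nonzero. That derivative has degree $\le 2$ and does not vanish at some $(X,Y)\in k^2$. Since $k(c)$ is perfect, we can then solve for $T$. In both cases, the reduction has a nonsingular zero over $\widehat E$, a contradiction.
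\end{proof}

\begin{proof}[Proof of {\rm (b)}]
We use the reduction method of Birch--Lewis and Laxton--Lewis (see \cite{LL}). Consider the pairs $(\Lambda,j)$, where $\Lambda\subset L^n$ is an $O_L$-lattice, $j\in\mathbb Z$, and $\pi^{-j}f$ has integral coefficients in a basis of $\Lambda$. Let $\delta(\Lambda)$ be the value of the determinant of such a basis. By compactness, $v(f(x))\le dv(x)+C$ on $L^n\setminus\{0\}$, for some $C$. Hence $v(x)\ge (j-C)/d$ on $\Lambda$, and the integer $d\delta(\Lambda)-nj$ is at least $-nC$.

Choose a pair minimizing this integer, and let $\Phi$ be the reduction of $\pi^{-j}f$ on $\Lambda/\pi\Lambda$. Then:

\medskip\noindent
(5.2) If $\Phi$ restricts to the zero polynomial on a $k$-subspace of codimension $s$, then $n\le ds$.

\medskip\noindent
Indeed, the preimage $\Lambda'$ of the subspace has $\delta(\Lambda')=\delta(\Lambda)+s$, and $(\Lambda',j+1)$ is one of our pairs. In particular, $\Phi\ne 0$.

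The form $\Phi$ has no simple absolutely irreducible factor defined over $\widehat E$. Otherwise, the Lang--Weil estimate \cite{LW} would give a nonsingular zero over a large finite subfield of $\widehat E$. Write $\Phi=c\prod h_i^{e_i}$, with $h_i$ irreducible over $k$ and pairwise nonproportional. Each $h_i$ is a product of $s_i$ distinct conjugate absolutely irreducible forms of some degree $b_i$, defined over the extension of $k$ of degree $s_i$. Thus
$$d=\sum_i e_is_ib_i,\qquad e_is_i\ge 2.$$

If there are at least two terms, the smallest is at most $(d-1)/2\le 3$. For that term, $b_i=1$ and $s_i\le (d-1)/2$. If there is only one term, then $b_1=1$, as $d$ is prime. The case $s_1=d$, $e_1=1$ would give simple linear factors over $\widehat E$, so $s_1=1$.

In either case, some $h_i$ is a product of at most $(d-1)/2$ conjugate linear forms. Their common kernel is defined over $k$, and $\Phi$ vanishes identically on it. Now (5.2) gives $n\le d(d-1)/2$.
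\end{proof}

\begin{proof}[Proof of {\rm (c)}]
We follow Lang's argument \cite{La}, using (3.2)(b) in place of the algebraic closedness of the residue field. Suppose that $n>d$ and that $f$ has coefficients in $O_L$. Let $M$ be the maximal unramified extension of $L$ in $E$; it is an HDV-field with residue field $\widehat E$. Fix $N\in\mathbb N$, denote Teichm\"uller representatives by $[\,\cdot\,]$, and write
$$x_s=\sum_{i=0}^{N-1}[a_{si}]\pi^i\quad(1\le s\le n),\qquad f(x)=\sum_{j\ge 0}[c_j(a)]\pi^j.$$

If $\chr(K)=p$, each $c_j$ is zero or a $k$-form of degree $d$ in the $nN$ variables $a_{si}$. If $\chr(K)=0$, carry out the expansion in $W(A)\otimes_{W(k)}O_L$, where $A$ is the perfect closure of the polynomial ring $k[a_{si}]$ and $W$ denotes Witt vectors. Replacing $a$ by $Ta$ multiplies $f(x)$ by $[T]^d$. By the uniqueness of the expansion, $c_j\in A$ is homogeneous of degree $d$. So a suitable power $c_j^{p^t}$ is zero or a $k$-form of degree $dp^t$.

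In both cases, the degrees are prime to $q$. By (3.2)(b), the $nN-1$ equations $c_j(a)=0$, $0\le j\le nN-2$, have a nontrivial solution over $\widehat E$. The corresponding $x\in O_M^n$ has $v(x)\le N-1$, and the primitive vector $y=\pi^{-v(x)}x$ satisfies
$$v(f(y))\ge nN-1-d(N-1)\ge N.$$
As $N$ is arbitrary, this contradicts (3.2)(c).
\end{proof}

\begin{coro}\label{galois}
Let $K$, $p$ and $E$ be as in Theorem~\ref{upper}.

{\rm (a)} Suppose that $\Sigma(E)\ne\emptyset$, and that $\chr(K)=p$ or $S(E)\neq\{p\}$. Then $u_d(E)\le d$ holds for all $\Sigma(E)$-numbers $d$ if and only if $|S(E)|\le 1$.

{\rm (b)} If $\chr(K)=p$ and $E/K$ is Galois, then $u_d(E)\le d$ for all $d$ prime to $p$.
\end{coro}

\begin{proof}
Part (a) follows from Theorems~\ref{local}(c) and~\ref{upper}(c), since $S(E)\cap\Sigma(E)=\emptyset$; when $S(E)=\emptyset$, choose any prime $q\nmid dp$. In (b), $S(E)\subseteq\{p\}$ by \cite{Ch2}, Theorem~2.1, so Theorem~\ref{upper}(c) applies.
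\end{proof}

We end with the degree $3$ over global fields. Part (b) below depends on two further results, which are not used elsewhere in the paper. Tian \cite{Ti} proved the following for a smooth projective geometrically rational surface $X$ over a global function field and a prime $\ell$ different from the characteristic: if $X$ has an adelic point orthogonal to the $\ell$-primary part of $\Br(X)$, then it has a zero-cycle of degree prime to $\ell$. Alexeev and Schreieder \cite{AS} proved that a smooth cubic surface over any field has a rational point if it has a zero-cycle of degree prime to $3$.

\begin{coro}\label{cubic}
Let $E$ be an algebraic extension of a global field $K$, with $\dim(E)\le 1$, and let $f$ be a cubic $E$-form in four variables. Then $f$ has a nontrivial zero over $E$ in each of the following cases:

{\rm (a)} $E$ has a nontrivial Henselian valuation;

{\rm (b)} $\chr(K)\notin\{0,3\}$ and $f$ is nonsingular.
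\end{coro}

\begin{proof}
Write $E$ as an increasing union of finite extensions $L_i$ of $K$ containing the coefficients of $f$. Let $u$ be a nonarchimedean place of $L_i$ and $N\in\mathbb N$. A Brauer class with invariant $1/N$ at $u$ splits over some $L_j$. Hence $N$ divides all local degrees of $L_j/L_i$ above $u$, and therefore also $[L_j:L_i]$. It follows that $S(E,w)\cap\Sigma(E,w)=\emptyset$ for every nontrivial valuation $w$ of $E$. By Lemma~\ref{criterion}, the union of the completions $(L_i)_w$ has dimension $\le 1$. By Theorem~\ref{upper}(a), $f$ has a nontrivial zero over some $(L_i)_w$.

(a) If $w$ is Henselian, then $E$ contains the Henselization of $L_i$ at $w$. This field is dense in $(L_i)_w$, so $f$ has a nontrivial zero over it, by (3.2)(c).

(b) Let $X$ be the surface $f=0$. For each $i$, it has points over all but finitely many completions of $L_i$. If exceptional places existed for every $i$, K\"onig's lemma would give a compatible sequence of them, contrary to the first paragraph. So $X$ has an adelic point over some $L_i$.

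Increase $i$ until the absolute Galois groups of $L_i$ and $E$ have the same image $\Gamma$ in the automorphism group of the geometric Picard group $P$ of $X$. For all $j\ge i$, the $3$-primary part of $\Br(X_{L_j})/\Br(L_j)$ is then that of the finite group $H^1(\Gamma,P)$, and it comes from $\Br(X_{L_i})$. Choose $j$ so that the order of $H^1(\Gamma,P)$ divides $[L_j:L_i]$. Base change multiplies the Brauer--Manin pairing by this degree. Hence our adelic point becomes orthogonal to the $3$-primary part of $\Br(X_{L_j})$. By \cite{Ti} and \cite{AS}, $X(L_j)\ne\emptyset$.
\end{proof}

In view of Remark~\ref{smooth}, the bound $d\ge 4$ in Theorem~\ref{global} is thus sharp for nonsingular forms when $\chr(K)\notin\{0,3\}$. For non-Henselian algebraic extensions of $\mathbb Q$, the cubic case is not decided here.

\end{document}
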